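# When do projection and embedding distances agree? A converse to the Cai–Lim theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Lim compare probability measures of different dimensions either by projecting one or by embedding the other. They prove that the two methods agree for Wasserstein metrics and $f$-divergences. We give necessary and sufficient conditions for agreement. In a class containing both families, we characterize the distances for which the methods agree for each fixed projection. For distances that detect large-scale geometry, we show that the original identity holds if and only if the distance is, modulo translations, a transport distance. A quantitative version shows that the identity fails by an unbounded factor for the sliced, max-sliced and smoothed Wasserstein distances and for the energy distance.

## 1. Background and results

Let $\mathcal P_k$ be the set of Borel probability measures on $\mathbb R^k$. A *distance* is any family of functions $d:\mathcal P_k\times\mathcal P_k\to[0,\infty]$, $k\ge1$. For random vectors, $d(X,Y)$ is the distance between their laws. We write $\sim$ for equality in law and $\Rightarrow$ for weak convergence. A *contraction* is a linear map of norm at most $1$ between Euclidean spaces.

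For $m\le n$, a *projection* $\varphi:\mathbb R^n\to\mathbb R^m$ is a map $\varphi(x)=Vx+b$ with $VV^{\mathsf T}=I_m$. For $\mu\in\mathcal P_m$ and $\nu\in\mathcal P_n$, put
$$
d^-(\mu,\nu)=\inf_\varphi d(\mu,\varphi\nu),\qquad
d^+(\mu,\nu)=\inf_\varphi\ \inf_{\alpha:\ \varphi\alpha=\mu}d(\alpha,\nu).
$$
Call $d$ *exact* if
$$
\inf_{\alpha:\ \varphi\alpha=\mu}d(\alpha,\nu)=d(\mu,\varphi\nu)\qquad\text{for all }\varphi,\mu,\nu .
$$
Exactness implies $d^-=d^+$.

### Previous results

Cai and Lim [1] proved $d^-=d^+$ for the Wasserstein metrics $W_p$, for $f$-divergences between measures with densities, and for the Jensen–Shannon and total variation distances. Their proofs establish exactness. They left the Bhattacharyya, Lévy–Prokhorov and Łukaszyk–Karmowski distances for future work.

Perrone [2] developed cost-preserving lifts of couplings along general metric lenses. Talbut et al. [3] obtained a tropical analogue of the Wasserstein identity. Caprio [4] proved sharp Pinsker inequalities for the Cai–Lim distances. The behaviour of coupling metrics under maps was studied earlier by Rachev and Rüschendorf [5]. To my knowledge, no converse to the Cai–Lim theorem was known.

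### Hypotheses

We use the following conditions.

- **(R1)** $d(\iota\mu,\iota\nu)=d(\mu,\nu)$ for every affine isometric embedding $\iota$.
- **(R2)** $d$ is jointly weakly lower semicontinuous.
- **(R3)** $d((1-t)\mu+t\rho,(1-t)\nu+t\rho)\le d(\mu,\nu)$ for all $\rho$ and $0<t<1$.
- **(R4)** If $\sup_jd(X_j,Y_j)<\infty$, $0<\varepsilon_j\to0$ and $\varepsilon_jY_j\Rightarrow\sigma$, then $\varepsilon_jX_j\Rightarrow\sigma$.

Call $d$ *regular* if all four hold. Condition (R4) says that measures at bounded distance look alike from far away. Every $W_p$ is regular. We assume neither the triangle inequality nor monotonicity under projections.

To include $f$-divergences, we also use a stronger form of (R2), which says that sending mass to infinity gives no advantage.

- **(R2\*)** If $\nu_j\Rightarrow\nu$ and $\limsup_j\int\phi\,d\mu_j\le\int\phi\,d\mu$ for all $0\le\phi\in C_c$, then $d(\mu,\nu)\le\liminf_jd(\mu_j,\nu_j)$.

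All $W_p$ and all $f$-divergences satisfy (R1) and (R2\*); see Section 2.

### New results

Let $\mathcal V$ be the space of real random variables on $[0,1]^{\mathbb N}$ that depend on finitely many coordinates, modulo null sets. A *linear plan* $(S,Z)$ consists of a probability space $(\Omega,\mathbb P)$, a linear map $S:\mathcal V\to L^0(\mathbb P)$ with $S1=1$, and a random vector $Z$ on $\Omega$. We apply $S$ to vectors coordinatewise. A *plan cost* is a $[0,\infty]$-valued function $c$ with $c(S,AZ)\le c(S,Z)$ for all contractions $A$. It defines
$$
d_c(\mu,\nu)=\inf\{c(S,Z):\ Y\in\mathcal V^k,\ Y\sim\nu,\ SY+Z\sim\mu\}.
$$

**Theorem A.** *Every $d_c$ is exact. Conversely, every exact distance satisfying (R1) and (R2\*) equals $d_c$ for some plan cost $c$.*

For regular distances, the weaker identity $d^-=d^+$ already forces a more rigid structure. A *transport cost* assigns a value $\Psi(Z\mid Y)\in[0,\infty]$ to each joint law of two random vectors, so that
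$$
\Psi(AZ\mid W)\le\Psi(Z\mid Y)
$$
whenever $A$ is a contraction and $W$ is conditionally independent of $Z$ given $Y$. Its *transport distance* is
$$
\mathcal T_\Psi(\mu,\nu)=\inf_{X\sim\mu,\ Y\sim\nu}\Psi(X-Y\mid Y).
$$
For example, $\Psi=\|Z\|_{L^p}$ gives $W_p$. Dependence on $Y$ allows weak transport costs in the sense of [6], such as $\|\mathbb E(Z\mid Y)\|_{L^p}$.

Define
$$
\bar d(X,Y)=\inf_b d(X+b,Y),\qquad \Phi_d(Z)=\bar d(Z,0),\qquad
\check d(\mu,\nu)=\inf_{X\sim\mu,\ Y\sim\nu}\Phi_d(X-Y).
$$
Under (R1) we have $d^\pm=\bar d^{\,\pm}$, so the identity $d^-=d^+$ is a property of $\bar d$ alone.

**Theorem B.** *For a regular distance $d$, the following are equivalent.*

1. *$d^-=d^+$ for all $m\le n$.*
2. *$d^-=d^+$ whenever $n=m+1$.*
3. *$\bar d=\mathcal T_\Psi$ for some transport cost $\Psi$.*

*If $d$ is symmetric, they are also equivalent to:*

4. *$\bar d=\check d$, and $\Phi_d(AZ)\le\Phi_d(Z)$ for all contractions $A$.*

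In the symmetric case, then, the identity forces $\bar d$ to be determined by distances to point masses. In particular, suppose a symmetric regular $d$ agrees with $W_p$ when one argument is a point mass. Then $d^-=d^+$ holds if and only if $\bar d=\overline{W}_p$.

This rigidity is stable, and a single pair of dimensions suffices.

**Theorem C.** *Let $d$ be regular and symmetric. Fix $m<n$ and $C\ge1$, and suppose that*
$$
C^{-1}d^-\le d^+\le Cd^-\quad\text{on }\mathcal P_m\times\mathcal P_n. \tag{1}
$$
*Then $K^{-1}\check d\le\bar d\le K\check d$ on $\mathcal P_m\times\mathcal P_m$, where $K=C^{2m+4}$. If (1) is assumed only for compactly supported $\nu$, the conclusion holds for compactly supported pairs.*

**Corollary D.** *Let $1\le p<\infty$ and $0<s<2$. No finite $C$ satisfies (1), even for compactly supported $\nu$, when $d$ is:*

- *(a) sliced or max-sliced $W_p$, for any $2\le m<n$;*
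- *(b) Gaussian-smoothed $W_p$, for any $1\le m<n$;*
- *(c) the energy distance of order $s$, for any $1\le m<n$.*

The sufficiency statements use the gluing idea of [1, 2]. The main contributions are the converses, Theorem C and Corollary D. For non-regular distances we classify exactness only, and not the weaker identity $d^-=d^+$.

## 2. Preliminaries and sufficiency

We freely use disintegration, gluing, and the realization of a Markov kernel by an independent uniform variable [7]. We also use three elementary facts.

- **(F1)** Every contraction $A:\mathbb R^m\to\mathbb R^k$ factors as $V\iota$. Here $\iota:\mathbb R^m\to\mathbb R^{m+k}$ is the standard inclusion and $V=[\,A\ \ (I-AA^{\mathsf T})^{1/2}\,]$ is a projection.
- **(F2)** If $U_j\Rightarrow\sigma$ and $U_j+b_j\Rightarrow\tau$ for constants $b_j$, then $(b_j)$ is bounded and $\tau$ is a translate of $\sigma$.
- **(F3)** Suppose $(X_j,J_j)\Rightarrow(X,J)$ in a product of Polish spaces and $J_j\sim J$ for all $j$. Then $(X_j,T(J_j))\Rightarrow(X,T(J))$ for every Borel map $T$ into $\mathbb R^k$. To see this, approximate $T$ in probability by continuous maps.

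**Lemma 1.** *Let $d$ be regular. If $\sup_jd(X_j,Y_j)<\infty$ and $(Y_j)$ is tight, then $(X_j)$ is tight. Moreover, $\bar d$ is weakly lower semicontinuous.*

*Proof.* If $(X_j)$ is not tight, there are $\delta>0$ and a subsequence with $\mathbb P(|X_{j_i}|>i)\ge\delta$. Since $Y_{j_i}/i\Rightarrow0$, this contradicts (R4).

Now let $X_j\Rightarrow X$, $Y_j\Rightarrow Y$ and $d(X_j+b_j,Y_j)\le r<\infty$. Then $(X_j+b_j)$ is tight, so $(b_j)$ is bounded. Passing to a subsequence and using (R2) gives $\bar d(X,Y)\le r$. ∎

By this tightness, regular distances satisfy (R2\*).

For $f$-divergences we use the standard extension to arbitrary measures, with singular term $f'(\infty)\mu^{\rm sing}(\mathbb R^k)$. On Polish spaces it is weakly lower semicontinuous and does not increase under Markov kernels [8]. To verify (R2\*), pass to a subsequence that realizes the lower limit and along which $\mu_j\Rightarrow\mu'$ on the one-point compactification of $\mathbb R^k$. Then $\mu'|_{\mathbb R^k}\le\mu$. Apply lower semicontinuity, followed by the kernel that fixes $\mathbb R^k$ and redistributes the mass at infinity to produce $\mu$.

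**Proposition 2.** *Every $d_c$ and every $\mathcal T_\Psi$ is exact. So is every distance that does not increase under Markov kernels.*

*Proof.* Fix $\varphi(x)=Vx+b$. We must show that $\varphi$ does not increase the distance, and that $\mu$ can be lifted at no extra cost.

For $d_c$, the first point follows from $\varphi(SY+Z)=S(\varphi Y)+VZ$. For the second, suppose $SY+Z\sim\mu$ with $Y\sim\varphi\nu$. Use a spare coordinate to find $\tilde Y\in\mathcal V^n$ with $\tilde Y\sim\nu$ and $\varphi\tilde Y=Y$. The law of $S\tilde Y+V^{\mathsf T}Z$ lifts $\mu$, and $c(S,V^{\mathsf T}Z)\le c(S,Z)$.

For $\mathcal T_\Psi$, we have $\Psi(V(X-Y)\mid\varphi Y)\le\Psi(X-Y\mid Y)$. Given a coupling $(X,Y)$ of $\mu$ and $\varphi\nu$, draw $\tilde Y\sim\nu$ with $\varphi\tilde Y=Y$, conditionally independently of $X$ given $Y$. Then $\tilde Y+V^{\mathsf T}(X-Y)$ is a lift of no greater cost.

In the last case, disintegrate $\nu$ over $\varphi$, choosing a kernel carried by $\varphi^{-1}(y)$ for every $y$. It sends $\varphi\nu$ to $\nu$ and sends $\mu$ to a lift of $\mu$. ∎

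This recovers the theorem of [1] without density or moment assumptions. The three cases left there can now be settled.

- The Bhattacharyya distance is an increasing function of the Hellinger divergence, so it is exact.
- By Strassen's theorem [9], the Lévy–Prokhorov metric is $\mathcal T_\Psi$ for $\Psi=\inf\{\varepsilon>0:\mathbb P(|Z|>\varepsilon)\le\varepsilon\}$. So it is exact.
- The Łukaszyk–Karmowski distance is $\mathbb E|X-Y|$ for independent $X,Y$. It violates the identity for all $m<n$: the pair $\mu=\delta_0$, $\nu=\frac12(\delta_{e_n}+\delta_{-e_n})$ has $d^-=0$ and $d^+=1$.

## 3. The converse in Theorem A

Let $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$ be the one-point compactification. Call $h:\mathcal V\to\hat{\mathbb R}$ a *partial functional* if it is finite exactly on a linear subspace and is linear there.

**Lemma 3.** *Let $(h_\omega)_{\omega\in\Omega}$ be partial functionals such that $\omega\mapsto h_\omega(f)$ is measurable for every $f$. There is a linear map $S:\mathcal V\to L^0(\mathbb P)$ with $Sf=h(f)$ almost surely on $\{h(f)\ne\infty\}$.*

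*Proof.* Let $\mathcal M$ be the space of countably valued measurable maps $\Omega\to\mathcal V$, modulo null sets. Call a linear map $L:\mathcal N\to L^0$ on a subspace of $\mathcal M$ *local* if $1_Bu\in\mathcal N$ and $L(1_Bu)=1_BLu$ for all $u\in\mathcal N$ and all events $B$.

The map $u\mapsto h_\omega(u(\omega))$, defined for those $u$ where it is almost surely finite, is local. By Zorn's lemma it has a maximal local extension $L:\mathcal N\to L^0$.

For countable partitions $(B_j)$ and $u_j\in\mathcal N$, the rule $\sum1_{B_j}u_j\mapsto\sum1_{B_j}Lu_j$ is a well-defined local extension. Hence $\mathcal N$ contains all such sums.

Fix $u\in\mathcal M$. The events $B$ with $1_Bu\in\mathcal N$ are therefore closed under countable unions. Choose one of maximal probability and put $u'=1_{B^c}u$. Suppose $s$ is a real simple function with $su'\in\mathcal N$. For each $a\ne0$ we get $1_{\{s=a\}\setminus B}\,u\in\mathcal N$, so $\{s=a\}\setminus B$ is null. Thus $su'=0$.

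It follows that $v+su'\mapsto Lv$, for $v\in\mathcal N$ and simple $s$, is a well-defined local extension. By maximality $u'\in\mathcal N$, and so $u\in\mathcal N$. Thus $\mathcal N=\mathcal M$. Let $S$ be the restriction of $L$ to constant maps. ∎

Now let $d$ be exact and satisfy (R1) and (R2\*). By (F1), affine contractions do not increase $d$. Define
$$
c(S,Z)=\sup d(SW+AZ,\,W),
$$
the supremum being over all $k$, all $W\in\mathcal V^k$ and all contractions $A$ into $\mathbb R^k$. This is a plan cost, and $d\le d_c$.

For the reverse inequality, let $\mu,\nu\in\mathcal P_m$ with $r=d(\mu,\nu)<\infty$. Fix $Y\in\mathcal V^m$ with law $\nu$, and a Hamel basis $\{1\}\cup\mathcal B$ of $\mathcal V$. Consider the directed set of pairs $i=(F,R)$, with $F\subset\mathcal B$ finite and $R\in\mathbb N$. Let $H$ be the vector listing $F$. Exactness provides $(X_i,H_i)$ with $X_i\sim\mu$ and
$$
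d\big((X_i,RH_i),(Y,RH)\big)\le r+1/R.
$$
Define a linear map $S_i$ by $S_i1=1$, $S_iH=H_i$, and $S_i=0$ on $\mathcal B\setminus F$.

Fix $W\in\mathcal V^k$ and a contraction $A:\mathbb R^m\to\mathbb R^k$. For large $F$ we have $W=BH+b$, where the matrix $B$ has norm independent of $F$. Put $\lambda_i=(1+\|B\|/R)^{-1}$. The affine contraction $(x,y)\mapsto\lambda_i(Ax+By/R+b)$ gives
$$
d\big(\lambda_i(AX_i+S_iW),\ \lambda_i(AY+W)\big)\le r+1/R. \tag{2}
$$

Let $\mathcal K$ be the closure in $\hat{\mathbb R}^{\mathcal V}$ of the linear functionals with $h(1)=1$. It is compact and consists of partial functionals. The laws of $(X_i,S_i)$ are Radon measures on $\mathbb R^m\times\mathcal K$ with first marginal $\mu$. A subnet therefore converges weakly to the law of some $(X,h)$. Apply Lemma 3 to $h$ to obtain $S$. Then $S1=1$, and $(X,S)$ does not depend on $A$ or $W$.

Let $0\le\phi\in C_c(\mathbb R^k)$. The function $(x,h)\mapsto\phi(Ax+h(W))$, set to zero when a coordinate of $h(W)$ is infinite, is bounded and continuous. Also $\phi(\lambda_i\,\cdot)\to\phi$ uniformly. Hence, along the subnet,
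$$
\lim_i\mathbb E\,\phi\big(\lambda_i(AX_i+S_iW)\big)\le\mathbb E\,\phi(AX+SW).
$$
The laws of $(X_i,S_iW)$ lie in a metrizable space, so for this $W$ we may replace the subnet by a sequence with $R\to\infty$. Then (2) and (R2\*) give
$$
d(AX+SW,\ AY+W)\le r.
$$
Put $Z=X-SY$ and replace $W$ by $W-AY$. This gives $c(S,Z)\le r$, while $SY+Z\sim\mu$. Hence $d_c\le d$. ∎

## 4. Fixing the projection

In Sections 4 and 5, $d$ is regular, not necessarily symmetric, and satisfies (1) for one pair $m<n$. We first remove the optimization over $V$ by adding light, distant atoms to both measures.

**Lemma 4.** *Let $V:\mathbb R^n\to\mathbb R^m$ be a linear projection.*

1. *$\bar d(V\alpha,V\nu)\le C\,\bar d(\alpha,\nu)$ for all $\alpha,\nu\in\mathcal P_n$.*
2. *If $\bar d(\mu,V\nu)<r<\infty$, there is $\alpha$ with $V\alpha=\mu$ and $\bar d(\alpha,\nu)\le Cr$.*

*Proof.* By (R1) we may assume $V=P:=[I_m\ 0]$. Fix distinct $w_1,\dots,w_m>0$ with sum $1$. For $0<t<1/2$, $M\in\mathbb N$, and $\eta$ in $\mathcal P_m$ or $\mathcal P_n$, put
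$$
\eta^{t,M}=(1-t)\eta+t\sum_{i=1}^m w_i\delta_{Me_i}.
$$
Let $\sigma_t=(1-t)\delta_0+t\sum_i w_i\delta_{e_i}\in\mathcal P_n$. As $M\to\infty$, the image of $\eta^{t,M}$ under $x\mapsto x/M$ converges to $\sigma_t$ in dimension $n$, and to $P\sigma_t$ in dimension $m$.

For a linear projection $V'$,
$$
V'\sigma_t\text{ is a translate of }P\sigma_t\quad\Longrightarrow\quad V'=P. \tag{3}
$$
Indeed, the $m+1$ atoms have distinct masses. The heaviest shows that the translation is zero, and the others give $V'e_i=Pe_i$ for $i\le m$. Since the rows of $V'$ are unit vectors, $V'=P$.

*Part 1.* Let $\bar d(\alpha,\nu)<r<\infty$, and translate $\alpha$ so that $d(\alpha,\nu)<r$. The measure $\alpha^{t,M}$ lifts $(P\alpha)^{t,M}$. So (1) and (R3) give linear projections $V_M$ with
$$
\bar d\big((P\alpha)^{t,M},V_M\nu^{t,M}\big)<Cr.
$$
Fix $t$, and let $V'$ be a limit point of $(V_M)$. Rescale by $1/M$. By (R4) and (F2), $V'\sigma_t$ is a translate of $P\sigma_t$. Thus $V_M\to P$ by (3).

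We can therefore choose $t_j\to0$ and $M_j$ so that the corresponding projections tend to $P$. The two arguments above then converge weakly to $P\alpha$ and $P\nu$. Lemma 1 gives $\bar d(P\alpha,P\nu)\le Cr$.

*Part 2.* Translate $\mu$ so that $d(\mu,P\nu)<r$. By (1) and (R3) there are $\alpha_M$ and linear projections $V_M$ such that $d(\alpha_M,\nu^{t,M})<Cr$ and $V_M\alpha_M$ is a translate of $\mu^{t,M}$. For fixed $t$, (R4) shows that $\alpha_M$ rescaled by $1/M$ converges to $\sigma_t$. So (F2) and (3) again give $V_M\to P$.

Choose a diagonal sequence with $t_j\to0$ and $V_j\to P$. By Lemma 1 the corresponding $\alpha_j$ are tight. A limit point $\alpha$ satisfies $d(\alpha,\nu)\le Cr$, and $P\alpha$ is a translate of $\mu$ by (F2). Translating $\alpha$ finishes the proof. ∎

## 5. Constructing a coupling

We next record a label in an extra coordinate, at a large scale. Slightly tilting the projection then acts as a shear.

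**Lemma 5.** *Let $(Y,H)$ be random in $\mathbb R^m\times\mathbb R$, and let $\bar d(\mu,Y)\le r<\infty$. There is $(X,H')$ with $X\sim\mu$, $H'\sim H$ and*
$$
\bar d(X+H'v,\ Y+Hv)\le C^2r\qquad\text{for all }v\in\mathbb R^m.
$$

*Proof.* For $R\in\mathbb N$, Lemma 4(2) gives a random vector $(X_R,RH_R,N_R)$ in $\mathbb R^m\times\mathbb R\times\mathbb R^{n-m-1}$ with $X_R\sim\mu$ and
$$
\bar d\big((X_R,RH_R,N_R),(Y,RH,0)\big)\le C(r+1/R).
$$
Adding constants to $H_R$ preserves this bound. By (R4) with $\varepsilon=1/R$, we may therefore assume $H_R\Rightarrow H$. Pass to a subsequence with $(X_R,H_R)\Rightarrow(X,H')$.

Given $v$, put $A_R=(I+R^{-2}vv^{\mathsf T})^{-1/2}$. The matrix $A_R[\,I\ \ v/R\ \ 0\,]$ is a projection. Lemma 4(1) gives
$$
\bar d\big(A_R(X_R+H_Rv),\ A_R(Y+Hv)\big)\le C^2(r+1/R).
$$
Let $R\to\infty$ and use Lemma 1. ∎

**Lemma 6.** *Let $(Y,J)$ be random in $\mathbb R^m\times E$, where $E$ is Polish, and let $\bar d(\mu,Y)\le r<\infty$. There is $(X,J')$ with $X\sim\mu$, $J'\sim J$ and*
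$$
\bar d\big(X+T(J'),\ Y+T(J)\big)\le C^{2m+4}r \tag{4}
$$
*for every Borel map $T:E\to\mathbb R^m$.*

*Proof.* First suppose $E=\{1,\dots,N\}\subset\mathbb R$. Take $(X,J')$ from Lemma 5 with $H=J$. Call a sequence of maps $T_R:E\to\mathbb R^m$ *$s$-good* if there are $X_R$, jointly distributed with $(X,J')$, such that
$$
\bar d(X_R,\ Y+T_R(J))\le s,\qquad \mathbb P\big(X_R=X+T_R(J')\big)\to1.
$$
The sequence $T_R(j)=Rje_1$ is $C^2r$-good.

*Claim.* Suppose $(T_R)$ is $s$-good and $T_R(j)/R\to je_1$ for all $j$. Then $(T_R+gv_R)$ is $C^2s$-good for any $g:E\to\mathbb R$ and any vectors $v_R$.

To prove this, apply Lemma 5 to the law of $X_R$ and the pair $(Y+T_R(J),g(J))$. After gluing we obtain $G_R\sim g(J)$, jointly distributed with $(X_R,X,J')$, such that
$$
\bar d\big(X_R+G_Rv,\ Y+T_R(J)+g(J)v\big)\le C^2s\quad\text{for all }v. \tag{5}
$$
Let $(J'',G)$ be any limit in law of a subsequence of $(J',G_R)$. For $\lambda\in\mathbb R$, take $v=R\lambda e_1$ in (5) and rescale by $1/R$. By (R4) and (F2), the law of $J''+\lambda G$ is a translate of that of $J+\lambda g(J)$. Their means agree, so the laws agree.

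This holds for every $\lambda$, so characteristic functions give $(J'',G)\sim(J,g(J))$. All these pairs take values in one finite set. Hence $\mathbb P(G_R=g(J'))\to1$, and the vectors $X_R+G_Rv_R$ prove the claim.

Now fix $T$. Starting from $Rje_1$, apply the claim $m$ times, with $g$ the $i$th coordinate of $T$ and $v_R=e_i$. The hypothesis $T_R(j)/R\to je_1$ persists. Apply it once more with $g(j)=j$ and $v_R=-Re_1$. Thus the constant sequence $T$ is $C^{2m+4}r$-good, and Lemma 1 gives (4).

For general $E$, consider the compact set of couplings of $\mu$ with the law of $J$. By (F3) and Lemma 1, those satisfying (4) for a given $T$ form a closed subset. Any finite family of finite-valued maps $T$ factors through one finite-valued map $q$. Apply the finite case to $q(J)$, obtaining $(X,Q')$, and draw $J'$ from the conditional law of $J$ given $q(J)=Q'$. This coupling works for the whole family.

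By compactness, one coupling works for all finite-valued $T$. Pointwise approximation and Lemma 1 extend (4) to all Borel $T$. ∎

## 6. Proofs of Theorems C and B

**Proof of Theorem C.** Suppose $\bar d(\mu,\nu)<\infty$. Apply Lemma 6 with $J=Y\sim\nu$ and $T(y)=-y$. It gives a coupling $(X,J')$ of $\mu$ and $\nu$ with $\Phi_d(X-J')\le K\bar d(\mu,\nu)$. Thus $\check d\le K\bar d$.

Conversely, let $(X,Y)$ be a coupling of $\mu$ and $\nu$ with $\Phi_d(X-Y)<\infty$. Apply Lemma 6 to the measure $\delta_0$ and the pair $(X-Y,Y)$, with $T(y)=y$. It gives
$$
\bar d(\nu,\mu)\le K\,\bar d(0,X-Y).
$$
By symmetry, $\bar d\le K\check d$.

If $\mu$ and $\nu$ have compact support, Lemma 5 is used only for bounded $(Y,H)$. Then Lemma 4 and (1) are used only with compactly supported second arguments. ∎

**Proof of Theorem B.** Clearly 1 implies 2. Proposition 2 and $d^\pm=\bar d^{\,\pm}$ show that 3 implies 1. Also 4 implies 3, with $\Psi(Z\mid Y)=\Phi_d(Z)$.

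Assume 2. Lemmas 4–6 then hold in every dimension with $C=1$. Iterating Lemma 4(1) shows that projections do not increase $\bar d$. By (R1), neither do isometric embeddings. Hence, by (F1),
$$
\bar d(AX,AY)\le\bar d(X,Y)\quad\text{for every contraction }A. \tag{6}
$$
For symmetric $d$, (6) and Theorem C give 4. It remains to prove 3 without symmetry.

Define
$$
\Psi(Z\mid Y)=\sup\bar d(AZ+W,\ W),
$$
over all contractions $A$ and all $W$ conditionally independent of $Z$ given $Y$. Since contractions compose and Markov kernels compose, $\Psi$ is a transport cost. Taking $A=I$ and $W=Y$ gives $\bar d\le\mathcal T_\Psi$.

Let $\mu,\nu\in\mathcal P_m$ with $r=\bar d(\mu,\nu)<\infty$. Put $J=(Y,U_1,U_2,\dots)$, where $Y\sim\nu$ and the $U_i$ are uniform on $[0,1]$, all independent. For $l\ge m$, let $\iota_l:\mathbb R^m\to\mathbb R^l$ be the standard inclusion. Let $\Gamma_l$ be the set of joint laws of $(X,J)$, with $X\sim\mu$, such that
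$$
\bar d\big(\iota_l(X-Y)+T(J),\ T(J)\big)\le r
$$
for all Borel maps $T$ into $\mathbb R^l$.

Each $\Gamma_l$ is nonempty, by Lemma 6 in dimension $l$ applied to the maps $J\mapsto T(J)-\iota_lY$. It is compact by (F3) and Lemma 1. The sets decrease with $l$ by (6). Take $(X,J)$ with law in their intersection and put $Z=X-Y$.

Factor a contraction as $A=V\iota_l$ by (F1), and take $T=V^{\mathsf T}w$ for a Borel function $w$ of $(Y,U_i)$. By (6),
$$
\bar d\big(AZ+w(Y,U_i),\ w(Y,U_i)\big)\le r. \tag{7}
$$
For bounded $\phi$, the variables $\phi(U_i)-\mathbb E\phi(U_i)$ are bounded and orthogonal, so they tend weakly to zero in $L^2$. Hence $(Z,Y,U_i)\Rightarrow(Z,Y,U)$, where $U$ is uniform and independent of $(Z,Y)$. By (F3) and Lemma 1, (7) holds with $U$ in place of $U_i$.

Every $W$ in the definition of $\Psi(Z\mid Y)$ can be realized as $w(Y,U)$. Thus $\Psi(Z\mid Y)\le r$, and $\mathcal T_\Psi\le\bar d$. ∎

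Condition (R4) cannot be dropped from Theorems B and C. The symmetrized Kullback–Leibler divergence is exact and satisfies (R1)–(R3). Its $\check d$ takes only the values $0$ and $\infty$, whereas $\bar d$ is positive and finite between Gaussians of different positive variances.

## 7. Proof of Corollary D

Let $G$ be a standard Gaussian vector, and let $\mu_\theta$ be the image of $\mu$ under $x\mapsto\langle\theta,x\rangle$. The four distances are:

- sliced: $(\mathbb E\,W_p^p(\mu_G,\nu_G))^{1/p}$;
- max-sliced: $\sup_{|\theta|=1}W_p(\mu_\theta,\nu_\theta)$;
- smoothed: $W_p(X+G,Y+G)$, with $G$ independent of $X$ and $Y$;
- energy: $\big(c_{k,s}\int_{\mathbb R^k}|\hat\mu(u)-\hat\nu(u)|^2|u|^{-k-s}\,du\big)^{1/2}$, normalized by $d(\delta_x,\delta_y)^2=2|x-y|^s$.

Other dimension-dependent normalizations do not affect the corollary.

All four are symmetric and satisfy (R1); for the energy distance, integrate out the extra variables. Condition (R2) follows from lower semicontinuity of $W_p$ and Fatou's lemma. Condition (R3) follows from convexity.

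For the smoothed distance, (R4) follows from $W_p\le d+2\|G\|_{L^p}$. For the other three, $d(\mu_j,\nu_j)\to0$ implies $\hat\mu_j-\hat\nu_j\to0$ locally in Lebesgue measure. In the sliced cases this uses $|\hat\mu(u)-\hat\nu(u)|\le W_p(\mu_u,\nu_u)$. Lévy's continuity theorem, in its almost-everywhere form, gives
$$
d(\mu_j,\nu_j)\to0\ \text{ and }\ \nu_j\Rightarrow\sigma\quad\text{imply}\quad\mu_j\Rightarrow\sigma. \tag{8}
$$
These three distances are homogeneous of positive degree under dilations, so (R4) follows.

By Theorem C, it now suffices to find compactly supported pairs in $\mathbb R^m$ along which $\bar d$ and $\check d$ are not comparable.

**(a) Sliced and max-sliced distances.** Both satisfy $d(Z,0)\ge c\|Z\|_{L^p}$ for some $c=c(m,p)>0$. Hence $\check d\ge c\overline W_1$. That these distances are not comparable to $W_p$ is known [10, 11]. We give a direct example that also handles translations.

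Let $R$ and $\Theta$ be independent and uniform on $[1,2]$ and $[0,2\pi]$. Divide $[1,2]$ into $N$ intervals of length $h=1/N$, and let $R_h$ be the midpoint of the interval containing $R$. In the first two coordinates of $\mathbb R^m$, put
$$
X=R_h(\cos\Theta,\sin\Theta),\qquad Y=R(\cos\Theta,\sin\Theta).
$$
The planar $h/8$-neighbourhood of the $N$ circles carrying $X$ has area at most $\pi$. Every planar translate of $Y$ has density at most $1/(2\pi)$. Hence $\overline W_1(X,Y)\ge h/16$.

For smooth $1$-Lipschitz $f$, put $g(r)=\mathbb Ef(r\cos\Theta)$. Then
$$
g'(r)=\int f'(x)\,r^{-1}\kappa(x/r)\,dx,\qquad \kappa(u)=\frac{u\,1_{|u|<1}}{\pi\sqrt{1-u^2}}.
$$
Since $\kappa\in L^1$ and dilation is continuous in $L^1$, the functions $g'$ have a common modulus of continuity $\omega$ on $[1,2]$. Since $\mathbb E(R-R_h\mid R_h)=0$, we get $|\mathbb Eg(R)-\mathbb Eg(R_h)|\le h\,\omega(h)$. Kantorovich duality gives
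$$
W_1(R_h\cos\Theta,R\cos\Theta)=o(h).
$$
The two quantile functions differ by at most $h/2$, so the same estimate holds for $W_p$. By rotation invariance, $d(X,Y)=o(h)$. Thus $\bar d/\check d\to0$.

**(b) Smoothed distance.** Let $\xi$ be a fair sign, and take $X=(1+t)\xi e_1$ and $Y=\xi e_1$. Test against $|x_1|$. By symmetry and convexity,
$$
\bar d(X,Y)\ge\mathbb E|1+t+G_1|-\mathbb E|1+G_1|\ge t\,\mathbb P(|G_1|<1).
$$
The density $q_a$ of $a\xi+G_1$ satisfies $\partial_aq_a+\partial_x(q_a\tanh(ax))=0$. Transporting along this flow and using $|\tanh(ax)|\le a|x|$ gives
$$
\check d(X,Y)\le W_p(t\xi+G_1,G_1)\le\int_0^t a\,\|a\xi+G_1\|_{L^p}\,da=O(t^2).
$$
So no bound $\bar d\le K\check d$ can hold as $t\to0$.

**(c) Energy distance.** Let $\nu_N$ be uniform on $\{4,8,\dots,4N\}$, placed on the first axis. Take $Y_N\sim\nu_N$ and $X_N=Y_N+\xi e_1$, with $\xi$ an independent fair sign. Since $\hat\nu_N\to0$ almost everywhere, dominated convergence gives
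$$
d(X_N,Y_N)^2=c_{1,s}\int_{\mathbb R}|\hat\nu_N(u)|^2(1-\cos u)^2|u|^{-1-s}\,du\to0.
$$
Under any coupling, the first coordinate of the displacement $Z$ is congruent to $1$ or $-1$ modulo $4$, each with probability $1/2$. Hence $\mathbb P(|Z+b|<1)\le1/2$ for every $b$. By (8), $\check d(X_N,Y_N)$ is bounded away from zero. Thus $\bar d/\check d\to0$. ∎

The restriction $m\ge2$ in (a) is necessary for the max-sliced distance. That distance does not increase under projections, is at most $W_p$, and equals $W_p$ on the line. So for $m=1$ we have $d^-\le d^+\le W_p^+=W_p^-=d^-$.

## References

1. Y. Cai and L.-H. Lim, Distances between probability distributions of different dimensions, *IEEE Trans. Inform. Theory* 68 (2022); arXiv:2011.00629.
2. P. Perrone, Lifting couplings in Wasserstein spaces, *Compositionality* 7 (2025); arXiv:2110.06591.
3. R. Talbut, D. Tramontano, Y. Cao, M. Drton and A. Monod, Probability metrics for tropical spaces of different dimensions, arXiv:2307.02846.
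4. M. Caprio, Refined Pinsker's and reverse Pinsker's inequalities for probability distributions of different dimensions, arXiv:2203.00500.
5. S. T. Rachev and L. Rüschendorf, A transformation property of minimal metrics, *Teor. Veroyatnost. i Primenen.* 35 (1990), 131–137.
6. N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, Kantorovich duality for general transport costs and applications, *J. Funct. Anal.* 273 (2017).
7. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
8. F. Liese and I. Vajda, *Convex Statistical Distances*, Teubner, 1987.
9. V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965), 423–439.
10. J. Kitagawa and A. Takatsu, Sliced optimal transport: is it a suitable replacement?, arXiv:2311.15874.
11. J. S. Hopper, Sliced Wasserstein geodesics and equivalence Wasserstein and sliced Wasserstein metrics, arXiv:2407.07219.
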